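\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\begin{document}
\title{Cartan algebroids and the Ricci identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The central theorem in Blaom's Lie algebroid version of Cartan's method
computes the prolongation of an infinitesimal geometric structure from a
generating connection. When the method terminates, it yields a Cartan
algebroid. We give a short, self-contained proof. The Ricci identity and
one Taylor expansion exhibit the prolongation as the solution set of a
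linear equation, from which the theorem is read off.

The transitivity assumed in the original is not needed. We also derive the
link with intrinsic torsion, and work out an intransitive example.
\end{abstract}
\maketitle
\tableofcontents

\section{A direct approach to prolongation}\label{intro}

This note concerns the step in Cartan's method of equivalence at which a
geometric structure is differentiated once more. In Blaom's formulation
\cite{Blaom12}, the goal of the method is a \emph{Cartan algebroid}. This is
a Lie algebroid with a compatible connection, whose curvature measures its
failure to come locally from a Lie algebra action \cite{Blaom06}. The result
called central in \cite{Blaom12}, Theorem 11.2 there, carries out the step
explicitly, and Theorems 2.1 and 9.4 there say when a Cartan algebroid has
been reached. Our purpose is to prove all three by the argument commonly
used for Killing fields.

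In this section we recall that argument and the necessary definitions. The
theorems are stated, and earlier proofs discussed, in Sect.\,\ref{main}.

\subsection{The Killing fields of a Riemannian metric}
Let $\nabla$ be the Levi-Civita connection of a metric. A vector field $V$
is Killing when $\nabla V+\phi=0$ for some skew-symmetric endomorphism
$\phi$. Apply the covariant exterior derivative $d_\nabla$ and use the Ricci
identity $d_\nabla\nabla V=\curv\nabla(\,\cdot\,,\cdot\,)V$. This gives two
equations,
\[
  \nabla V+\phi=0,\qquad
  \curv\nabla(\,\cdot\,,\cdot\,)V+d_\nabla\phi=0 .
\]
The second can be solved for $\nabla\phi$, and then the two together say
that $V\oplus\phi$ is parallel for a certain connection \cite{Kostant}. We
shall see that these same equations, imposed \emph{at a single point},
describe the prolongation of any surjective structure.

\subsection{Infinitesimal geometric structures}
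We follow the terminology and signs of \cite{Blaom12}. Everything is smooth,
the manifold $M$ has positive dimension, and $V\subset E$ indicates that $V$
is a (possibly local) section of a bundle $E$. For a vector bundle $\ft$
over $M$, the kernel of the projection $a\colon J^1\ft\to\ft$ is identified
with $T^*\!M\otimes\ft$ by $df\otimes V=fJ^1V-J^1(fV)$. Linear connections
$\nabla$ on $\ft$ then correspond to splittings $s$ of $a$ through
\begin{equation}\label{split}
  sV=J^1V+\nabla V .
\end{equation}

Now let $\ft$ be a Lie algebroid with anchor $\#$, so that $J^1\ft$ is a Lie
algebroid too. One calls $\nabla$ a \emph{Cartan connection}, and
$(\ft,\nabla)$ a \emph{Cartan algebroid}, if $s$ preserves brackets.

An \emph{infinitesimal geometric structure} is a subalgebroid
$\fg\subset J^1\ft$. It has an \emph{image} $a(\fg)$ and a \emph{structure
kernel} $\fh:=\fg\cap(T^*\!M\otimes\ft)$, and it is \emph{surjective} if
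$a(\fg)=\ft$. Its \emph{symmetries} are the sections $V\subset\ft$ with
$J^1V\subset\fg$. Its \emph{generators} are the connections on $\ft$ whose
splittings send $a(\fg)$ into $\fg$.

\subsection{Prolongation}
Embed $J^2\ft$ in $J^1(J^1\ft)$ by $J^2W(m)\mapsto J^1(J^1W)(m)$. The
\emph{prolongation} of $\fg$ is
\[
  \fg^{(1)}:=J^1\fg\cap J^2\ft .
\]
Its rank may vary, but its image, structure kernel and generators are
defined as above, with the projection $p\colon J^1\fg\to\fg$ in place of
$a$. The image $p(\fg^{(1)})$ is called the \emph{$\Theta$-reduction} of
$\fg$.

\section{The main theorem}\label{main}

\subsection{Structures needing no prolongation}\label{terminal}
The method stops when it reaches the following case
\cite[Theorem 2.1]{Blaom12}.

\begin{theorem}
Let $\fg\subset J^1\ft$ be an infinitesimal geometric structure on which $a$
has constant rank. Then $\fg$ has a generator, and the generator is unique
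exactly when $\fg$ is surjective and $\fh=0$. A unique generator is a Cartan
connection, and the symmetries of $\fg$ are its parallel sections.
\end{theorem}

\subsection{Prolonging a generator}\label{thm}
Suppose $\fg$ is surjective. Choose a generator $\nabla$, with splitting
$s$, and any linear connection $\nabla^{\fh}$ on $\fh$. Identify $\fg$ with
$\ft\oplus\fh$ by $V\oplus\phi:=sV+\phi$. Define
\begin{align*}
  \delta&\colon T^*\!M\otimes\fh\to\Alt^2(TM)\otimes\ft, &
  (\delta\epsilon)(U_1,U_2)&:=(\epsilon U_1)U_2-(\epsilon U_2)U_1,\\
  \tilde\Theta&\colon\fg\to\Alt^2(TM)\otimes\ft, &
  \tilde\Theta(V\oplus\phi)&:=\curv\nabla(\,\cdot\,,\cdot\,)V
     +d_\nabla\phi-\delta(\nabla^{\fh}\phi).
\end{align*}
The map $\tilde\Theta$ is a vector bundle morphism because
$\delta(df\otimes\phi)=df\wedge\phi$. Let $h(\fg)$ be the fibrewise cokernel
of $\delta$, and let $\Theta\colon\fg\to h(\fg)$ be $\tilde\Theta$ followed
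by the quotient map.

\begin{theorem}
Let $\fg$ be a surjective infinitesimal geometric structure on any Lie
algebroid $\ft$. Then:
\begin{enumerate}
\item[(a)] The sequence
\[
  0\to\ker\delta\to\fg^{(1)}\xrightarrow{\ p\ }\fg
  \xrightarrow{\ \Theta\ }h(\fg)
\]
is exact in each fibre. Thus the $\Theta$-reduction consists of those
$x\in\fg$ for which the \emph{generator equation}
$\delta\epsilon=\tilde\Theta(x)$ has a solution. If $\ker\delta$ and
$\ker\Theta$ have constant rank, then $\fg^{(1)}$ is a subalgebroid of
$J^1\fg$.

\item[(b)] Let $\epsilon\colon\fg\to T^*\!M\otimes\fh$ be a vector bundle
morphism such that $\delta(\epsilon(x))=\tilde\Theta(x)$ for all
$x\in\ker\Theta$. Such morphisms exist whenever $\delta$ has constant rank.
Then
\begin{equation}\label{formula}
  \boxed{\nabla^{(1)}_U(V\oplus\phi)=(\nabla_UV+\phi(U))\oplus
  (\nabla^{\fh}_U\phi+\epsilon(V\oplus\phi)U)}
\end{equation}
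is a generator of $\fg^{(1)}$. When $\Theta=0$ there are no others.

\item[(c)] If $\Theta=0$ and $\delta$ is injective, then $\fg^{(1)}$ has
just one generator. It is a Cartan connection on $\fg$, and its parallel
sections are the sections $J^1V$ with $V$ a symmetry of $\fg$.

\item[(d)] The morphism $\Theta$ depends on neither $\nabla$ nor
$\nabla^{\fh}$. When $\ft$ is transitive, it is the morphism $\Theta$
constructed from the tautological one-form in \cite[9.2]{Blaom12}.
\end{enumerate}
\end{theorem}

\noindent For transitive $\ft$ this comprises Theorem 11.2, Proposition 9.2
and Theorem 9.4 of \cite{Blaom12}.

\subsection{Earlier proofs}
The proof in \cite{Blaom12} begins by describing $J^2\ft$ as an iterated
kernel. It identifies $\fg^{(1)}$ with the joint isotropy of two tensors,
which requires transitivity. It then classifies an auxiliary family of
`natural' connections and computes their curvature. A diagram lemma is
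applied four times along the way.

Salazar \cite[2.2 and 5.2]{Salazar} treats the more general Spencer
operators of \cite{CSS}, and does not assume transitivity. There the
prolongation is built in two stages, as the kernel of a curvature map on a
partial prolongation, and its closure under brackets goes through a cocycle
property of that map. Both this curvature and $\Theta$ are versions of the
obstruction to prolongation in the theory of Goldschmidt and Spencer
\cite{Goldschmidt,Spencer}.

The closest argument to ours is that of Eastwood and Gover
\cite[Sect.\,2]{EG}. Up to signs, their operator $\widetilde D$ is the pair
$(\omega,d_\nabla\omega)$ used below. They apply it to sections, and in the
finite-type case obtain a connection whose parallel sections solve a given
linear equation. They also remark, following Goldschmidt, that the operator
has an invariant form with values in $J^1J^1\ft/J^2\ft$; Lemma
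\ref{holonomic} is an elementary version of that fact. They do not consider
brackets, so the Cartan property is not addressed there.

We claim no novelty for these tools. The simplification is to apply the
operator of \cite{EG} at a point. This gives the closed description
\eqref{key} of $\fg^{(1)}$ in one step, and the statements about
$\Theta$-reduction and generators become linear algebra. No diagram chase,
cocycle identity, or curvature of a connection on $\fg$ is needed. The short
bracket arguments in \ref{easy} and \ref{prelim} follow those indicated in
\cite{Blaom12}, and are included for completeness.

\subsection{Paper outline}
Sect.\,\ref{notions} lists the standard facts we use. Both theorems are
proved in Sect.\,\ref{proofs}. The remaining sections are supplements.
Sect.\,\ref{torsion} recovers the torsion forms of the main theorem
\cite[Theorems 9.3, 9.5 and 11.4]{Blaom12}, and Sect.\,\ref{example} treats
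an intransitive structure.

\section{Preliminary notions}\label{notions}
See \cite{Mackenzie} for Lie algebroids in general, and \cite{CF} for their
jets.

\subsection{Jet algebroids}\label{prelim}
The Lie algebroid $J^1\ft$ has anchor $\#\circ a$, and its bracket is
determined by $[J^1V,J^1W]=J^1[V,W]$. The projection $a$ preserves brackets.

If $\fg\subset J^1\ft$ is a subalgebroid, then $J^1\fg$ and $J^2\ft$ are
subalgebroids of $J^1(J^1\ft)$. Indeed, they are spanned respectively by the
sections $J^1X$ with $X\subset\fg$, and the sections $J^1(J^1W)$ with
$W\subset\ft$. Each family is closed under brackets, and the Leibniz rule
does the rest. So $\fg^{(1)}$ is a subalgebroid whenever it is a subbundle.

\subsection{The adjoint representation}\label{adjoint}
The formula $\ad_{J^1V}W=[V,W]$ defines a representation of $J^1\ft$ on
$\ft$. By the Leibniz rule, $\ad_\phi W=\phi(\#W)$ for
$\phi\subset T^*\!M\otimes\ft$. Restricting to $\fg$, we obtain the usual
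differential $d$ and Lie derivatives $\mathcal L_X$, $X\subset\fg$, on the
sections of $\Alt^k(\fg)\otimes\ft$. As for any representation,
$\mathcal L_Xd=d\mathcal L_X$. These notions are not needed for parts
(a)--(c) of Theorem \ref{thm}.

\section{Prolongation as a linear equation}\label{proofs}

\subsection{Proof of Theorem \ref{terminal}}\label{easy}
Write $\ft=a(\fg)\oplus\ft'$. A generator amounts to a splitting of
$\fg\to a(\fg)$ together with any lift of $\ft'$ to $J^1\ft$. So generators
exist, and they form an affine space over the sections of
\[
  \Hom(a(\fg),\fh)\oplus\Hom(\ft',T^*\!M\otimes\ft).
\]
This bundle is zero exactly when $\ft'=0$ and $\fh=0$. In that case $s$ is
the inverse of the bracket-preserving map $a\colon\fg\to\ft$, so $\nabla$ is
a Cartan connection. Moreover, $J^1V=sV-\nabla V$ lies in $\fg$ if and only
if $\nabla V$ lies in $\fh=0$. \qed

\subsection{Sections holonomic to first order}\label{holonomic}
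Let $\nabla$ be any connection on $\ft$. To a section $X=sV+\phi$ of
$J^1\ft$, with $\phi\subset T^*\!M\otimes\ft$, attach the $\ft$-valued
one-form $\omega:=X-J^1V$. This is the Spencer operator applied to $X$. By
\eqref{split} and the Ricci identity,
\begin{equation}\label{ricci}
  \omega=\nabla V+\phi,\qquad
  d_\nabla\omega=\curv\nabla(\,\cdot\,,\cdot\,)V+d_\nabla\phi .
\end{equation}

\begin{lemma}
The jet $J^1X(m)$ lies in $J^2\ft$ if and only if $\omega$ and
$d_\nabla\omega$ both vanish at $m$.
\end{lemma}

\begin{proof}
By \eqref{ricci}, the values of $\omega$ and $d_\nabla\omega$ at $m$ depend
only on $J^1X(m)$. If this jet is $J^1(J^1W)(m)$, we may therefore compute
them with $X=J^1W$, for which $\omega$ is identically zero.

Conversely, take coordinates $y^i$ centred at $m$ and a local trivialization
of $\ft$. If $\omega(m)=0$, then
\[
  \omega=\sum c_{ij}\,y^i\,dy^j+O(|y|^2),\qquad
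  d_\nabla\omega(m)=\sum c_{ij}\,dy^i\wedge dy^j ,
\]
for constant vectors $c_{ij}$. If also $d_\nabla\omega(m)=0$, then
$c_{ij}=c_{ji}$, and $Q:=\frac12\sum c_{ij}y^iy^j$ satisfies
\[
  J^1Q=sQ-\nabla Q=-\omega+O(|y|^2).
\]
Hence $X=J^1V+\omega=J^1(V-Q)+O(|y|^2)$. That is, $J^1X(m)=J^2(V-Q)(m)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}(a)--(c)}\label{core}
Let $\nabla^0$ be the connection \eqref{formula} with $\epsilon=0$, so that
$\nabla^0X=\omega\oplus\nabla^{\fh}\phi$ for $X=V\oplus\phi$. Its splitting
gives an identification
\[
  J^1\fg\cong\fg\oplus(T^*\!M\otimes\ft)\oplus(T^*\!M\otimes\fh),
  \qquad J^1X=(X,\,-\omega,\,-\nabla^{\fh}\phi),
\]
the second formula being \eqref{split} for $\nabla^0$. By \eqref{ricci} and
the definition of $\tilde\Theta$,
\begin{equation}\label{domega}
  d_\nabla\omega=\tilde\Theta(X)+\delta(\nabla^{\fh}\phi).
\end{equation}
Every element of $J^1\fg$ is $J^1X(m)$ for some $X\subset\fg$, so the lemma
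says that
\begin{equation}\label{key}
  \boxed{\fg^{(1)}=\{(x,0,\epsilon)\;:\;\delta\epsilon=\tilde\Theta(x)\}.}
\end{equation}

(a) Exactness is immediate from \eqref{key}. Also, $\fg^{(1)}$ is the kernel
of the vector bundle morphism
$(x,\alpha,\epsilon)\mapsto(\alpha,\delta\epsilon-\tilde\Theta(x))$, and its
fibres have dimension $\dim\ker\delta+\dim\ker\Theta$. When this is constant,
$\fg^{(1)}$ is a subbundle, and hence a subalgebroid by \ref{prelim}.

(b) Any connection on $\fg$ is $\nabla^0+(\alpha\oplus\epsilon)$ for unique
morphisms $\alpha\colon\fg\to T^*\!M\otimes\ft$ and
$\epsilon\colon\fg\to T^*\!M\otimes\fh$. Its splitting is
$x\mapsto(x,\alpha(x),\epsilon(x))$. By \eqref{key}, it generates
$\fg^{(1)}$ if and only if
\[
  \alpha(x)=0\quad\text{and}\quad\delta(\epsilon(x))=\tilde\Theta(x)
  \qquad\text{for all }x\in\ker\Theta .
\]
This proves both claims about \eqref{formula}. If $\delta$ has constant
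rank, choose a morphism $r$ with $\delta r\delta=\delta$; then
$\epsilon:=r\tilde\Theta$ has the required property.

(c) By (a), $\fg^{(1)}\subset J^1\fg$ is a surjective infinitesimal
geometric structure with zero structure kernel. By Theorem \ref{terminal},
it has a unique generator. This generator is a Cartan connection, and its
parallel sections are the $X\subset\fg$ with $J^1X\subset J^2\ft$. By the
lemma, these are the $X\subset\fg$ with $\omega=0$, that is, with $X=J^1V$.
\qed

\subsection{Proof of Theorem \ref{thm}(d)}\label{taut}
Given $x\in\fg$ over $m$, choose $X\subset\fg$ with $J^1X(m)=(x,0,0)$. Then
$X(m)=x$ and $\omega(m)=0$. For any $X$ with these last two properties,
\eqref{domega} gives
\begin{equation}\label{theta}
  \Theta(x)=d_\nabla\omega(m)\bmod\im\delta .
\end{equation}
The form $\omega=X-J^1(aX)$ involves no connection, and at a zero of
$\omega$ neither does $d_\nabla\omega$. So $\Theta$ is independent of our
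choices.

It remains to compare definitions. In \cite{Blaom12}, the projection $a$ is
viewed as a section of $\fg^*\otimes\ft$, the \emph{tautological one-form},
and $J^1\fg$ acts on $\ft$-valued forms by $J^1X\cdot\beta=\mathcal
L_X\beta$. For transitive $\ft$ one picks $\xi\in J^1\fg$ over $x$ with
$\xi\cdot a=0$. Then $\xi\cdot da$ is the pullback, by the anchor, of an
element of $\Alt^2(TM)\otimes\ft$, and $\Theta(x)$ is defined to be the
class of that element.

Since $X=J^1V+\omega$, we have, for $Y\subset\fg$,
\[
  (\mathcal L_Xa)Y=\ad_X(aY)-[V,aY]=\omega(\#Y).
\]
Thus $\mathcal L_Xa=\#^*\omega$, and so $\mathcal L_Xda=d(\#^*\omega)$. The
operators $\ad_Y$ and $\nabla_{\#Y}$ differ by an endomorphism of $\ft$.
Therefore
\begin{equation}\label{lie}
  \mathcal L_Xda=\#^*d_\nabla\omega\qquad\text{at each zero of }\omega .
\end{equation}
Now let $\#$ be onto and write $\xi=J^1X(m)$. The condition $\xi\cdot a=0$
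means $\omega(m)=0$, and by \eqref{lie} the element in question is
$d_\nabla\omega(m)$. By \eqref{theta}, the two definitions agree. \qed

\section{The link with torsion}\label{torsion}
We keep the notation of \ref{thm}. A dot denotes the action of $\fg$ on
tensors induced by $\ad$.

\subsection{Intrinsic torsion}\label{intrinsic}
For $U,W\subset\ft$, put $\bar\nabla_UW:=\ad_{sU}W=\nabla_{\#W}U+[U,W]$. The
torsion of $\bar\nabla$ is
\[
  T(U_1,U_2):=\ad_{sU_1}U_2-\ad_{sU_2}U_1-[U_1,U_2]=da(sU_1,sU_2).
\]
Define $\Delta\colon\ft^*\otimes\fh\to\Alt^2(\ft)\otimes\ft$ by
$(\Delta\kappa)(U_1,U_2):=\ad_{\kappa U_1}U_2-\ad_{\kappa U_2}U_1$, and let
$H(\fg)$ be its cokernel. Replacing $s$ by $s+\kappa$ adds $\Delta\kappa$ to
$T$, so the class $\tau$ of $T$ in $H(\fg)$ depends only on $\fg$. It is the
\emph{intrinsic torsion}.

Let $\fg$ act on $\fh$ by bracket. Since $\ad$ is a representation, $\Delta$
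is equivariant, so $\fg$ acts on $H(\fg)$ when this has constant rank. Since
$\#^*\delta\epsilon=\Delta(\epsilon\circ\#)$, pullback by the anchor induces
a map $\psi\colon h(\fg)\to H(\fg)$.

\begin{theorem}
If $H(\fg)$ has constant rank, then $\psi(\Theta(x))=x\cdot\tau$ for all
$x\in\fg$, whether or not $\ft$ is transitive.
\end{theorem}

\begin{proof}
Choose $X$ as in \ref{taut} and put $\kappa U:=[X,sU]-s(\ad_XU)$, which is
tensorial in $U$. Differentiating $T=da(s\,\cdot\,,s\,\cdot\,)$ along $X$
gives
\[
  (X\cdot T)(U_1,U_2)=(\mathcal L_Xda)(sU_1,sU_2)
  +da(\kappa U_1,sU_2)-da(\kappa U_2,sU_1).
\]
Now $a\kappa U=[V,U]-\ad_XU=-\omega(\#U)$, so at $m$ the map $\kappa$ takes
values in $\fh$. For $\phi\in\fh$ one has $da(\phi,sU)=\ad_\phi U$. Using
\eqref{lie}, we obtain
\begin{equation}\label{XT}
  X\cdot T=\#^*d_\nabla\omega+\Delta\kappa\qquad\text{at }m .
\end{equation}
Pass to $H(\fg)$ and apply \eqref{theta}.
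\end{proof}

\begin{remark}
The proof of this identity in \cite[11.3]{Blaom12} uses a connection with
$\nabla^{\fh}_{\#U}\phi=[sU,\phi]$ for all $U\subset\ft$. Such a connection
need not exist, even when $\ft$ is transitive. For example, take
$\fg=J^1\ft$ with $\ft=TM\oplus(\mathfrak k\times M)$, where $\mathfrak k$
is a non-Abelian Lie algebra. If $U\in\mathfrak k$ is a non-central constant
section and $sU=J^1U$, then $\#U=0$ but $[sU,\,\cdot\,]\neq0$ on $\fh$. The
argument above avoids this step.
\end{remark}

\subsection{Structures on the tangent bundle}\label{tangent}
When $\ft=TM$, we have $\Delta=\delta$ and $\psi$ is the identity. Also,
$\bar\nabla$ is a linear connection, and the main theorem takes the
following form.

\begin{theorem}
Let $\fg\subset J^1(TM)$ be surjective. Then $\Theta(x)$ is the class of
$x\cdot T$. Theorem \ref{thm} remains true with the generator equation
replaced by
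\[
  \Delta\epsilon=(V\oplus\phi)\cdot T=\bar\nabla_VT+\phi\cdot T,
\]
and with \eqref{formula} replaced by
\[
  \nabla^{(1)}_U(V\oplus\phi)=(\nabla_UV+\phi(U))\oplus
  (\bar\nabla_U\phi+\epsilon(V\oplus\phi)U+\curv\bar\nabla(U,V)).
\]
Suppose moreover that $\Theta=0$ and $\Delta$ is injective. If $T=0$, or if
$T$ takes values in a $\fg$-invariant complement of $\im\Delta$, then
$\epsilon=0$.
\end{theorem}

\begin{proof}
The representation $\ad$ sends $sU$ to $\bar\nabla_U$, and sends each
$\phi\in T^*\!M\otimes TM$ to itself. Hence
\[
  [sU,\phi]=\bar\nabla_U\phi,\qquad
  [sU,sV]-s[U,V]=\curv\bar\nabla(U,V).
\]
For $\phi\subset\fh$, both are sections of $\fg$ killed by $a$, so both lie
in $\fh$. In particular we may take $\nabla^{\fh}=\bar\nabla$.

At a zero of $\omega$ we have $\ad_XU=[V,U]$, and so
$\kappa U=-\bar\nabla_U\phi-\curv\bar\nabla(U,V)$. Comparing \eqref{XT} with
\eqref{domega} gives
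\[
  \tilde\Theta(V\oplus\phi)=(V\oplus\phi)\cdot T
  +\Delta\bigl(\curv\bar\nabla(\,\cdot\,,V)\bigr).
\]
This holds throughout $\fg$, since each element of $\fg$ is the value of
some $X$ at a zero of its $\omega$. Now substitute
$\epsilon+\curv\bar\nabla(\,\cdot\,,V)$ for $\epsilon$ in Theorem \ref{thm}.

For the last claim, $\Delta(\epsilon(x))=x\cdot T$ is either zero or lies in
a complement of $\im\Delta$. In both cases it vanishes, and so
$\epsilon(x)=0$.
\end{proof}

\section{Application: a family of Riemannian metrics}\label{example}

We finish with a structure whose $\Theta$-reduction cannot be detected by
torsion. Let $\sigma_\lambda$, $\lambda\in\mathbb R$, be a smooth family of
metrics on a connected manifold $N$. Put $M=N\times\mathbb R$ and
$\ft=\ker d\lambda\subset TM$, an intransitive Lie algebroid. A prime
denotes $\partial/\partial\lambda$.

Let $\fg\subset J^1\ft$ be the isotropy of $\sigma_\lambda+d\lambda^2$. Its
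symmetries are the vector fields on $N$ that are Killing for every
$\sigma_\lambda$. Its structure kernel consists of the skew-symmetric
endomorphisms of $\ft$, extended by zero on $\partial_\lambda$. A generator
$\nabla$ is given by the Levi-Civita connections along the slices, together
with $\nabla_{\partial_\lambda}V=V'$.

Here $\Delta$ is the isomorphism familiar from Riemannian geometry, so
$H(\fg)=0$. On the other hand,
$(\delta\epsilon)(\partial_\lambda,U)=(\epsilon\,\partial_\lambda)U$ for
$U\in\ft$. It follows that $\delta$ is injective, and that $h(\fg)$ is
identified with the symmetric forms on $\ft$ by
\[
  \beta\mapsto\sigma(\beta(\partial_\lambda,U),Z)
  +\sigma(U,\beta(\partial_\lambda,Z)).
\]
Modulo a skew-symmetric endomorphism applied to $U$, we have
\[
  \tilde\Theta(V\oplus\phi)(\partial_\lambda,U)=\Gamma'(U,V)+\phi'U,
\]
where the symmetric tensor $\Gamma'$ is the $\lambda$-derivative of the
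Levi-Civita connection. Differentiating the identities $\nabla_V\sigma=0$
and $\phi\cdot\sigma=0$ in $\lambda$, we find
\[
  \Theta(V\oplus\phi)=\nabla_V\sigma'+\phi\cdot\sigma' .
\]
So the $\Theta$-reduction of $\fg$ is the isotropy of $\sigma'$. It is all
of $\fg$ exactly when $\sigma'=c(\lambda)\sigma$ for some function $c$, that
is, when the metrics are constant multiples of one another. In that case
Theorem \ref{thm}(c) makes $\fg$ an intransitive Cartan algebroid.

\end{document}
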